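\documentclass[11pt,journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,tikz}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{defn}{\bf Definition}
\newtheorem{thm}{\bf Theorem}
\newtheorem{rem}{\bf Remark}
\newtheorem{cor}{\bf Corollary}
\newtheorem{ex}{\bf Example}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\huge{The Generalized Degrees of Freedom of the $K$-User Interference Channel Have No Finite Description}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized degrees of freedom (GDoF) of the two-user Gaussian interference channel (IC) are given by finitely many bounds that are piecewise linear in the link strength exponents. It is shown that no such description exists for three or more users, even when the channel gains are generic. For the cyclic three-user IC with direct exponent $1$ and cross exponents $1+x$ and $1-x$, the GDoF per user is found to be $\frac12(1+\dist(1,2x\mathbb{Z}))$, a curve with infinitely many linear pieces. When the number of users is part of the input, computing the sum GDoF is shown to be PSPACE-hard. Moreover, for one fixed number of users, no algorithm can decide whether a linear upper bound on the sum GDoF is valid on a given rational polytope of exponents. Consequently, no sound effective proof system yields all the valid linear GDoF bounds. The converses hold for all non-zero channel gains, and the coding schemes work for almost all gains.
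\end{abstract}

\section{Introduction}

The capacity region of the Gaussian interference channel (IC) is unknown in general, and much of what is understood about it comes from approximations at high signal-to-noise ratio (SNR). For two users, the region was determined to within one bit in \cite{ETW}. For $K$ users and links of comparable strength, interference alignment achieves $K/2$ degrees of freedom, both with time-varying gains \cite{CJ} and with almost all constant gains \cite{MGMK}.

The generalized degrees of freedom (GDoF) metric of \cite{ETW} accounts for links of unequal strength by letting each of them scale as its own power of a nominal SNR. The two-user GDoF region is cut out by seven inequalities whose right-hand sides are piecewise linear in the exponents. The space of exponents thus splits into finitely many interference regimes, each with its own formula. In the symmetric case these regimes are the segments of the well-known ``W'' curve.

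Descriptions of this kind have since been found for several families of $K$-user channels. These include the symmetric IC with identical cross gains \cite{JV}, the many-to-one and one-to-many ICs \cite{BPT}, the cyclic IC with one interferer per receiver in its weak and strong regimes \cite{ZY}, the channels on which treating interference as noise is optimal \cite{GNAJ}, and an asymmetric family studied in \cite{Chen}. In \cite{BEV}, the sum capacity of a deterministic cyclic IC with two interferers per receiver was obtained for a large set of parameters. For arbitrary exponents, however, a description like that of \cite{ETW} has been missing even for three users, and it has not been clear whether one exists.

In this work, we show that none exists, in three senses. First, we find the exact sum GDoF of the Gaussian counterpart of the channel of \cite{BEV} along an entire segment of exponents. It has infinitely many linear pieces, which rules out a finite list of bounds for every $K\geq 3$. Second, we show that computing the sum GDoF is PSPACE-hard. This also rules out infinite lists whose members can be checked efficiently, unless NP equals PSPACE. Third, we show that for one fixed $K$ the validity of a linear outer bound on a polytope of exponents is undecidable. This rules out every effectively generated list that contains all the valid bounds.

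Earlier negative results are of a different nature. The degrees of freedom are discontinuous at rational channel gains \cite{EO}, but these gains form a null set, whereas our results hold for almost all gains. The NP-hardness results of \cite{LZ,RSL} concern the optimization of particular schemes, namely power control and linear beamforming, whereas our converses apply to all codes. Network coding is undecidable \cite{Li}, and the capacity of Gaussian networks with relays and specially chosen gains has recently been shown to be uncomputable \cite{Uncomp}. The channels considered here have a single hop, single antennas and one message per user.

The proofs treat the level of a signal, on the dB scale, as the value of a counter. A cross link adds a constant to the counter, while the noise floor and the power constraint bound it. If a certain sum of two-user bounds is met with equality, then every occupied level forces all the levels reachable from it to be occupied. Reachability for bounded one-counter automata \cite{FJ} is thereby expressed as a GDoF question. Comparing the total width of the occupied levels with a threshold then allows a channel to multiply integers, which leads to Hilbert's tenth problem \cite{Mat}.

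The paper is organized as follows. Section~\ref{sec:model} gives the model and one outer and one inner bound. Section~\ref{sec:main} states the main results. The cyclic channel is solved in Section~\ref{sec:cyclic}, and Section~\ref{sec:compute} constructs the channels that simulate automata and arithmetic. Some implications and limits of the results are discussed in Section~\ref{sec:insights}, and Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendices.

{\it Notations:} The Lebesgue measure of $A\subset\mathbb{R}$ is $|A|$, and $A+c$ is its translate by $c$. We write $(a)^+=\max\{a,0\}$, and $\dist(1,p\mathbb{Z})$ for the distance from $1$ to the nearest integer multiple of $p$. Entropy and differential entropy are denoted by $\mathsf{H}(\cdot)$ and $\mathsf{h}(\cdot)$. Logarithms are to base $2$. The terms $o(1)$ and $O(1)$ refer to $P\to\infty$. They may depend on the gains and the exponents, but not on the block length.

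\section{Channel Model and Preliminaries}
\label{sec:model}

This section defines the channel and its GDoF and states the two bounds on which all the later arguments rest.

\subsection{The $K$-user IC}

In each channel use, receiver $j\in\{1,\dots,K\}$ observes
\begin{equation}
Y_j=\sum_{i=1}^K P^{\alpha_{ij}}h_{ij}X_i+Z_j .
\end{equation}
Here $P^2>1$ is the nominal SNR, $\alpha_{ij}\geq0$ is the exponent of the link from transmitter $i$ to receiver $j$, and the gains $H=(h_{ij})$ are real, non-zero and constant. The noises are i.i.d. standard Gaussian. Every input has average power at most $1$. Transmitter $j$ has one message for receiver $j$, the messages are independent, and all nodes know $P$, $\alpha=(\alpha_{ij})$ and $H$.

We say that receiver $j$ {\em hears} user $i\neq j$ if $\alpha_{ij}>0$. A signal component of amplitude $P^{-s}$ is said to be at {\em depth} $s$. With
\begin{equation}
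\sigma_{ij}=\alpha_{jj}-\alpha_{ij},
\end{equation}
depth $s$ of user $i$ arrives at receiver $j$ with the same strength as depth $s+\sigma_{ij}$ of user $j$. The noise at receiver $j$ is at depth $\alpha_{jj}$.

\subsection{Generalized Degrees of Freedom}

\begin{defn}
The GDoF region $\mathcal{D}(\alpha,H)$ is the set of all limits of $(R_1,\dots,R_K)/\log P$ along sequences of achievable rate tuples with $P\to\infty$. If $C_\Sigma$ is the sum capacity, then
\begin{equation}
d^+(\alpha,H)=\limsup_{P\to\infty}\frac{C_\Sigma}{\log P},\qquad
d^-(\alpha,H)=\liminf_{P\to\infty}\frac{C_\Sigma}{\log P}.
\end{equation}
The {\em sum GDoF} $d_\Sigma(\alpha)$ is the essential supremum of $d^+(\alpha,H)$ over $H$.
\end{defn}

Note that $d^+(\alpha,H)$ is the largest value of $\sum_jd_j$ on $\mathcal{D}(\alpha,H)$. All our upper bounds apply to $d^+$ for every $H$, and all our lower bounds apply to $d^-$ for almost every $H$. The results therefore do not depend on the choice of the upper limit or of the essential supremum in the definition.

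\subsection{An outer bound}

\begin{lemma}
\label{lem:outer}
Let $d\in\mathcal{D}(\alpha,H)$. There are measurable functions $t_1,\dots,t_K:\mathbb{R}\to[0,1]$, vanishing on the negative axis, such that for every $j$
\begin{align}
d_j&\leq\int_0^{\alpha_{jj}}t_j(s)\,ds, \label{eq:own}\\
d_j&\leq\alpha_{jj}-\int_0^{\alpha_{jj}}\max_{i\neq j}t_i(s-\sigma_{ij})\,ds. \label{eq:int}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:outer}.
\end{IEEEproof}

\begin{rem}
The number $t_i(s)$ is the density of information that user $i$ places at depth $s$. Accounting for information level by level goes back to the deterministic model \cite{BT,BPT}, and it is also used in the sum-set inequalities of \cite{DJ}. The maximum in \eqref{eq:int} comes from the submodularity of the entropy of independent sums \cite{Mad}.
\end{rem}

\subsection{An inner bound}

The coding scheme uses the following consequence of \cite[Theorem A]{KM}. Let $f_1,\dots,f_r$ be distinct monomials in the cross gains, one of which is $1$. Then for almost all gains and every $\gamma>0$ there is a $\kappa>0$ such that
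\begin{equation}
\label{eq:KM}
\Big|\sum_{l=1}^r a_lf_l\Big|\geq\kappa\,\big(\max_l|a_l|\big)^{-(r-1)-\gamma}
\quad\text{for all non-zero }a\in\mathbb{Z}^r .
\end{equation}
Let $\mathcal{G}$ be the set of $H$ with non-zero entries for which this holds for every such finite family of monomials. The complement of $\mathcal{G}$ is a null set, and it does not depend on $\alpha$.

\begin{lemma}
\label{lem:inner}
Let $\mathcal{U}$ be a set of users and let $\theta>0$. For $i\in\mathcal{U}$, let $A_i$ be the intersection of $[0,\alpha_{ii}]$ with a union of cells $[k\theta,(k+1)\theta)$, $k\in\mathbb{Z}$. Suppose that whenever a receiver $j\in\mathcal{U}$ hears a user $i$,
\begin{equation}
\label{eq:disjoint}
i\in\mathcal{U},\qquad \sigma_{ij}\in\theta\mathbb{Z},\qquad |A_j\cap(A_i+\sigma_{ij})|=0 .
\end{equation}
Let $H\in\mathcal{G}$ and $\epsilon>0$. Then for all large $P$ there are independent finite-valued inputs $X_j\in[-1,1]$, $j\in\mathcal{U}$, such that
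\begin{equation}
\mathsf{H}(X_j)\leq|A_j|\log P,\qquad I(X_j;Y_j)\geq(|A_j|-\epsilon)\log P .
\end{equation}
The users outside $\mathcal{U}$ may have any independent inputs of power at most $1$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:inner}.
\end{IEEEproof}

\begin{rem}
The inputs are those of real interference alignment \cite{MGMK}, built on the monomial sets of \cite{CJ} and stacked in several layers as in \cite{Chen}. The rates $I(X_j;Y_j)$ are simultaneously achievable with i.i.d. random codebooks by treating interference as noise \cite[Ch.~6]{EK}.
\end{rem}

\section{The GDoF of the $K$-User IC Have No Finite Description}
\label{sec:main}

For $K\geq3$ and $0<x\leq1$, define the cyclic channel $\alpha(x)$ by
\begin{equation}
\alpha_{jj}=1,\qquad \alpha_{j-1,j}=1+x,\qquad \alpha_{j+1,j}=1-x,
\end{equation}
with indices taken modulo $K$ and all the other exponents equal to $0$.

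\begin{thm}
\label{thm:cyclic}
For every $x\in(0,1]$ and every $H\in\mathcal{G}$,
\begin{equation}
\label{eq:saw}
d^-(\alpha(x),H)=d^+(\alpha(x),H)=\frac K2\Big(1+\dist(1,2x\mathbb{Z})\Big),
\end{equation}
and this sum is achieved with equal GDoF for all the users. The right-hand side is an upper bound on $d^+(\alpha(x),H)$ for every $H$.
\end{thm}
\begin{IEEEproof}
See Section~\ref{sec:cyclic}.
\end{IEEEproof}

\begin{cor}
\label{cor:finite}
For every $K\geq3$, the function $\alpha\mapsto d_\Sigma(\alpha)$ is not semialgebraic. In particular, the GDoF region for generic gains is not given by finitely many inequalities $\sum_jw_jd_j\leq b(\alpha)$ in which $b$ is built from the exponents by arithmetic operations, maxima, minima and finitely many case distinctions.
\end{cor}
\begin{IEEEproof}
By \eqref{eq:saw}, $d_\Sigma(\alpha(x))=K/2$ exactly when $x\in\{\frac12,\frac14,\frac16,\dots\}$. This set is not a finite union of points and intervals, so it is not semialgebraic. A finite description of the stated form would make $d_\Sigma$ semialgebraic, by the Tarski--Seidenberg theorem.
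\end{IEEEproof}

Formula \eqref{eq:saw} has infinitely many pieces, but it is easy to evaluate. The next result shows that this cannot be expected in general.

\begin{thm}
\label{thm:pspace}
Given $K$, integer exponents $\alpha$ written in binary, and an integer $\ell$, it is PSPACE-hard to decide whether $d_\Sigma(\alpha)\geq\ell$. This remains so under the promise that one of the following holds:
\begin{enumerate}
\item $d^-(\alpha,H)=d^+(\alpha,H)=\ell$ for every $H\in\mathcal{G}$;
\item $d^+(\alpha,H)\leq\ell-1$ for every $H$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Section~\ref{sec:automata}.
\end{IEEEproof}

\begin{cor}
Unless NP equals PSPACE, the true statements $d_\Sigma(\alpha)\leq\ell$ do not all have certificates of polynomial length that can be verified in polynomial time. The same holds for the true statements $d_\Sigma(\alpha)\geq\ell$.
\end{cor}
\begin{IEEEproof}
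PSPACE is closed under complementation, so each of the two cases in Theorem~\ref{thm:pspace} is PSPACE-hard to recognize.
\end{IEEEproof}

GDoF outer bounds are usually stated for a whole regime of exponents at once, in the form of a linear inequality that holds on a polytope. Our last result concerns statements of this form.

\begin{thm}
\label{thm:undec}
Let $\mathcal{W}$ be a recursively enumerable set of positive integers. There are an integer $K$, a linear form $\Lambda(\alpha)$ with rational coefficients, and a computable sequence of rational polytopes $\Pi_n\subset[0,1]^{K\times K}$ with the following properties.
\begin{enumerate}
\item If $n\notin\mathcal{W}$, then $d^+(\alpha,H)\leq\Lambda(\alpha)$ for every $\alpha\in\Pi_n$ and every $H$.
\item If $n\in\mathcal{W}$, then there is a rational $\alpha\in\Pi_n$ with $d^-(\alpha,H)>\Lambda(\alpha)$ for every $H\in\mathcal{G}$.
\end{enumerate}
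\end{thm}
\begin{IEEEproof}[Proof (Outline)]
Section~\ref{sec:comb} gives a seven-user channel that meets a simple sum bound only if a periodic set of levels has small enough measure. Two such channels together test that $1/p$ is an integer and that $y=z/p$, where $p$, $y$ and $z$ are read off from their exponents. A Diophantine representation of $\mathcal{W}$ is assembled from these tests. Two more channels force the margin in $\Lambda$ to be so small that an approximate solution can be rounded to an exact one. The details are in Appendix~\ref{app:undec}.
\end{IEEEproof}

\begin{cor}
\label{cor:undec}
There are a fixed $K$ and a fixed linear form $\Lambda$ for which no algorithm decides, given a rational polytope $\Pi$, whether $d_\Sigma(\alpha)\leq\Lambda(\alpha)$ for all $\alpha\in\Pi$. The polytopes on which this bound is valid are not even recursively enumerable. Hence every sound, effectively axiomatized proof system fails to prove some valid linear GDoF bound.
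\end{cor}
\begin{IEEEproof}
Apply Theorem~\ref{thm:undec} to a set $\mathcal{W}$ that is not recursive. Its complement is then not recursively enumerable.
\end{IEEEproof}

\section{The Symmetric GDoF of the Cyclic IC}
\label{sec:cyclic}

Cut the depths into layers of width $x$, and let $A$ be the part of $[0,1]$ that lies in the even layers:
\begin{equation}
A=[0,1]\cap\bigcup_{k\geq0}\big[2kx,(2k+1)x\big).
\end{equation}
Writing $1=2kx+r$ with $k$ an integer and $0\leq r<2x$, we have
\begin{equation}
|A|=kx+\min\{r,x\}=\frac{1+\min\{r,2x-r\}}{2}=\frac{1+\dist(1,2x\mathbb{Z})}{2}.
\end{equation}
It therefore suffices to show that each user can achieve $|A|$, and that the sum cannot exceed $K|A|$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:cyclic}]
{\it Achievability:} We have $\sigma_{j-1,j}=-x$ and $\sigma_{j+1,j}=x$. Both $A-x$ and $A+x$ lie in the odd layers. Hence Lemma~\ref{lem:inner} applies with $\theta=x$ and $A_j=A$ for all $j$.

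{\it Converse:} Let $O=[0,1]\setminus A$ and $E=O-x$. The sets $E$ and $O$ are disjoint subsets of $[0,1]$, each of measure $1-|A|$. In \eqref{eq:int}, keep the term of user $j-1$ for $s\in E$, and the term of user $j+1$ for $s\in O$. This gives
\begin{equation}
d_j\leq1-\int_Ot_{j-1}-\int_Et_{j+1}.
\end{equation}
Adding \eqref{eq:own} and summing over $j$, we obtain
\begin{equation}
2\sum_jd_j\leq K+\sum_j\int_{[0,1]\setminus(E\cup O)}t_j\leq K+K\big(2|A|-1\big)=2K|A| .
\end{equation}
\end{IEEEproof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=10cm,y=7cm]
\draw[->] (0,0.45)--(1.07,0.45) node[right]{$x$};
\draw[->] (0,0.45)--(0,1.06) node[above]{$d_\Sigma/K$};
\draw[dashed] (0,0.5)--(1,0.5);
\draw[dashed] (0,0.5)--(1,1);
\draw[thick] (1,1)--(0.5,0.5)--(0.3333,0.6667)--(0.25,0.5)--(0.2,0.6)--(0.1667,0.5)--(0.1429,0.5714)--(0.125,0.5)--(0.1111,0.5556)--(0.1,0.5)--(0.0909,0.5455)--(0.0833,0.5)--(0.0769,0.5385)--(0.0714,0.5)--(0.0667,0.5333)--(0.0625,0.5);
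\node[left] at (0,0.5) {$\frac12$};
\node[left] at (0,1) {$1$};
\node[below] at (1,0.45) {$1$};
\node[below] at (0.5,0.45) {$\frac12$};
\node[below] at (0.3333,0.45) {$\frac13$};
\node[below] at (0.25,0.45) {$\frac14$};
\node[below] at (0.2,0.45) {$\frac15$};
\end{tikzpicture}
\caption{The symmetric GDoF of the cyclic IC, drawn for $x\geq1/16$.}
\label{fig:saw}
\end{figure}

\begin{ex}
At $x=1/5$, five layers lie above the noise floor. Each user occupies the first, third and fifth, the two interferers align in the layers between them, and the GDoF per user is $3/5$. At $x=1/6$ there are six layers. The converse pairs all of them off, and the GDoF per user drops to $1/2$. The curve in Fig.~\ref{fig:saw} thus records the parity of the number of layers.
\end{ex}

\section{How Does an Interference Channel Compute?}
\label{sec:compute}

The channels in Theorems~\ref{thm:pspace} and~\ref{thm:undec} are instances of one construction, which we describe first.

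\subsection{Level systems}

\begin{defn}
A {\em level system} is a finite directed graph without loops or parallel arcs. Each node is declared to be a {\em source}, an {\em inner node} or a {\em sink}. Sources have no incoming arcs and sinks have no outgoing arcs. Each node $q$ has a length $L_q\geq0$, and each arc $(q,r)$ has a real shift $c_{qr}\leq L_r$. Some inner nodes $q$ also have a {\em budget} $y_q\in[0,L_q]$.
\end{defn}

The IC of a level system has the following users. All the exponents that are not listed are $0$.
\begin{itemize}
\item Each source and each inner node $q$ has a {\em carrier}, with direct exponent $L_q$.
\item Each inner node and each sink $r$ has a {\em monitor}, with direct exponent $L_r$. For every arc $(q,r)$, the link from the carrier of $q$ to this monitor has exponent $L_r-c_{qr}$. If $r$ is an inner node, the link from its own carrier to its monitor has exponent $L_r$.
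\item Each node $q$ with a budget has a {\em meter}, with direct exponent $L_q$, and a {\em limiter}, with direct exponent $y_q$. The link from the carrier of $q$ to the meter and the link from the meter to the limiter both have exponent $L_q$.
\end{itemize}

Let
\begin{equation}
\ell=\sum_qL_q+\sum_{q\text{ with a budget}}L_q .
\end{equation}
For a GDoF tuple $d$, let $e_q$ be $L_q$ minus the GDoF of the carrier and of the monitor of $q$, whichever are present. For a node with a budget, let $e_q'$ be $L_q$ minus the GDoF of its meter and of its limiter. The {\em deficiency} of $d$ is
\begin{equation}
\ell-\sum_jd_j=\sum_qe_q+\sum_qe_q' .
\end{equation}

A {\em track} is a walk $q_0,\dots,q_m$ that starts at a source, together with measurable sets $T_k\subset[0,L_{q_k}]$ satisfying $T_{k+1}=T_k+c_{q_kq_{k+1}}$. Sets that belong to different visits to the same node are required to be disjoint.

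\begin{lemma}
\label{lem:system}
The IC of a level system has the following properties.

(a) For every $H$ and every $d\in\mathcal{D}(\alpha,H)$, all the numbers $e_q$ and $e'_q$ are non-negative. Moreover, there are measurable functions $x_q:[0,L_q]\to[0,1]$, equal to zero at the sinks, such that for every track
\begin{equation}
\label{eq:track}
\int_{T_m}x_{q_m}\geq|T_0|-\sum_{q\in\{q_0,\dots,q_m\}}e_q,
\end{equation}
and for every node with a budget
\begin{equation}
\label{eq:budget}
\int_0^{L_q}x_q\leq y_q+e_q' .
\end{equation}

(b) Suppose that the lengths, shifts and budgets are rational. Suppose also that there are sets $A_q\subset[0,L_q]$, each a finite union of intervals with rational endpoints, that satisfy the following conditions up to null sets:
\begin{itemize}
\item $A_q=[0,L_q]$ at the sources, and $A_q=\emptyset$ at the sinks;
\item $(A_q+c_{qr})\cap[0,L_r]\subset A_r$ for every arc $(q,r)$;
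\item $|A_q|\leq y_q$ for every node with a budget.
\end{itemize}
Then $d^-(\alpha,H)=d^+(\alpha,H)=\ell$ for every $H\in\mathcal{G}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:system}.
\end{IEEEproof}

\subsection{A channel that runs an automaton}
\label{sec:automata}

A {\em bounded one-counter automaton} consists of a finite set of locations, an integer bound $b$, and a finite set of transitions $(q,c,r)$ with integers $|c|\leq b$. A configuration is a pair $(q,v)$ with $v\in\{0,\dots,b\}$. The transition $(q,c,r)$ leads from $(q,v)$ to $(r,v+c)$, provided that $0\leq v+c\leq b$. When the numbers are written in binary, deciding whether $(q_{\rm f},0)$ is reachable from $(q_{\rm s},0)$ is PSPACE-complete \cite{FJ}. Explicit tests of the counter add nothing to this model: $v\geq g$ is tested by subtracting and then adding $g$, and $v\leq g$ by adding and then subtracting $b-g$.

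\begin{IEEEproof}[Proof of Theorem~\ref{thm:pspace}]
Split each transition in two by means of a new location, so that there are no loops or parallel transitions. Form a level system with an inner node of length $b+1$ for each location, and an arc of shift $c$ for each transition $(q,c,r)$. Add a source of length $1$ with an arc to $q_{\rm s}$, and a sink of length $1$ with an arc from $q_{\rm f}$. Both of these arcs have shift $0$. There are no budgets. The exponents and $\ell$ are integers, and they can be computed in polynomial time.

Suppose that $(q_{\rm f},0)$ is not reachable. For a location $q$, let $A_q$ be the union of the intervals $[v,v+1)$ over all reachable configurations $(q,v)$. These sets, together with the full set at the source and the empty set at the sink, satisfy the conditions of Lemma~\ref{lem:system}(b). Hence case 1 of the theorem holds.

Suppose that $(q_{\rm f},0)$ is reachable. A shortest run repeats no configuration. Its intervals $[v,v+1)$ therefore form a track from the source to the sink, with $|T_0|=1$. The left-hand side of \eqref{eq:track} is zero, so every GDoF tuple has deficiency at least $1$. Hence case 2 holds.
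\end{IEEEproof}

\subsection{A channel that multiplies}
\label{sec:comb}

For $0\leq z\leq p\leq1$ and $0\leq y\leq1$, let $\Gamma(p,z,y)$ be the following level system. It has a source of length $z$ and two inner nodes $q$ and $r$ of length $1$. The arc from the source to $q$ and the arc from $q$ to $r$ have shift $0$, and the arc from $r$ to $q$ has shift $p$. Node $q$ has budget $y$. The resulting IC has seven users, and $\ell=z+3$. Numbering the users suitably, its exponents are
\begin{equation}
\label{eq:seven}
\begin{gathered}
\alpha_{11}=z,\qquad \alpha_{22}=\dots=\alpha_{66}=1,\qquad \alpha_{77}=y,\\
\alpha_{13}=\alpha_{23}=\alpha_{25}=\alpha_{45}=\alpha_{26}=\alpha_{67}=1,\qquad \alpha_{43}=1-p,
\end{gathered}
\end{equation}
and zero otherwise.

The loop through $q$ and $r$ copies the interval $[0,z)$ with period $p$. For $p>0$, let $\varphi(p,z)$ be the measure of the resulting comb
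\begin{equation}
\label{eq:comb}
[0,1]\cap\bigcup_{k\geq0}[kp,kp+z).
\end{equation}
If $1=kp+u$ with $k$ an integer and $0\leq u<p$, then $\varphi(p,z)=kz+\min\{u,z\}$. It follows that
\begin{align}
\varphi(p,z)&\geq z/p,\quad\text{with equality if }1/p\in\mathbb{Z}, \label{eq:phi1}\\
\varphi(p,z)+\varphi(p,p-z)&=1+\min\{z,\;p-z,\;\dist(1,p\mathbb{Z})\}. \label{eq:phi2}
\end{align}
Let $\Gamma^{\pm}(p,z,y)$ denote the disjoint union of $\Gamma(p,z,y)$ and $\Gamma(p,p-z,1-y)$.

\begin{lemma}
\label{lem:comb}
Let $p>0$, and consider a level system in which the systems below occur as components.

(a) If $z$ is rational, $1/p$ is an integer and $y=z/p$, then $\Gamma(p,z,y)$ and $\Gamma^\pm(p,z,y)$ satisfy the conditions of Lemma~\ref{lem:system}(b).

(b) Suppose that some GDoF tuple has deficiency $e$. Then each component $\Gamma(p,z,y)$ satisfies
\begin{equation}
\label{eq:one}
y\geq\varphi(p,z)-\frac{2e}{p}\geq\frac{z-2e}{p},
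\end{equation}
and each $\Gamma^\pm(p,z,y)$ satisfies
\begin{equation}
\label{eq:two}
\Big|y-\frac zp\Big|\leq\frac{2e}{p},\qquad
\min\{z,\;p-z,\;\dist(1,p\mathbb{Z})\}\leq\frac{4e}{p}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
For (a), take both $A_q$ and $A_r$ to be the comb \eqref{eq:comb}. By \eqref{eq:phi1} its measure is $y$. The same applies with $(p-z,1-y)$ in place of $(z,y)$.

For (b), let $T=[kp,kp+z)\cap[0,1]$ be a tooth of the comb. Start at the source with the set $T-kp$, pass to $q$, and go around the loop $k$ times. Since $z\leq p$, the sets $T-kp,\dots,T-p,T$ are disjoint, so this is a track. By \eqref{eq:track}, $\int_Tx_q\geq|T|-(e-e_q')$. There are at most $\lceil1/p\rceil\leq2/p$ teeth of positive measure. Summing over them and using \eqref{eq:budget}, we get
\begin{equation*}
y\geq\varphi(p,z)-\frac2p(e-e_q')-e_q'\geq\varphi(p,z)-\frac{2e}{p}.
\end{equation*}
With \eqref{eq:phi1}, this proves \eqref{eq:one}. Now apply \eqref{eq:one} to both halves of $\Gamma^\pm$. The two weaker inequalities give the first part of \eqref{eq:two}. The sum of the two stronger ones, together with \eqref{eq:phi2}, gives the second part.
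\end{IEEEproof}

\begin{ex}
Let $p=1/3$ and $z=1/6$, so that the comb has three teeth and measure $1/2$. For $y=1/2$, the channel \eqref{eq:seven} has sum GDoF $19/6$. For $y<1/2$, inequality \eqref{eq:one} shows that its sum GDoF is strictly smaller. The channel thus compares $y$ with the product $3\cdot\frac16$, although its exponents are affine in $(p,z,y)$.
\end{ex}

\section{Further Insights}
\label{sec:insights}

\subsection{The sum GDoF is not Lipschitz in the exponents}

On the interval $\frac1{2k+1}\leq x\leq\frac1{2k}$, the function \eqref{eq:saw} equals $K(1-kx)$. Its slope is therefore unbounded as $x\to0$. Already for three users, tight outer bounds must have arbitrarily large coefficients. This happens next to the point $\alpha_{ij}\equiv1$, at which the ordinary degrees of freedom are defined.

\subsection{Deciding whether elementary bounds are tight is already hard}

The value $\ell$ in Theorem~\ref{thm:pspace} is a sum of bounds on single users and on pairs of users. Whenever it is attained in our constructions, it is attained by one and the same layered scheme. The difficulty lies only in deciding whether all these bounds can be met at once. It does not come from special arithmetic properties of the gains.

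\subsection{What the results do not rule out}

We do not determine the GDoF for general exponents, and the results do not prevent the GDoF of each individual channel from being computable. In Theorem~\ref{thm:pspace}, the gap of $1$ may be exponentially small compared with the largest exponent. The theorem thus concerns exact values, and says nothing about approximation to a fixed accuracy. The number of users in Corollary~\ref{cor:undec} is fixed, but we have not tried to make it small. In particular, we do not know whether the validity of linear bounds is decidable for $K=3$.

\section{Conclusion}
\label{sec:conclusion}

The finite description of the GDoF of the two-user IC does not extend to more users. Three users already give infinitely many interference regimes. With many users the sum GDoF is PSPACE-hard to compute, and for a fixed number of users the validity of linear outer bounds is undecidable. All three facts hold for generic gains. They have a common cause: a cycle of cross links shifts signal levels by a fixed amount, and the GDoF depend on where the repeated shifts meet the noise floor.

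\appendices

\section{Proof of Lemma~\ref{lem:outer}}
\label{app:outer}

Let $V$ be a random vector in $\mathbb{R}^n$ with finite second moment, and let $Z$ be an independent standard Gaussian vector. For $s\in\mathbb{R}$, define
\begin{equation}
F_V(s)=\frac{I(V;V+P^{-s}Z)}{n\log P}.
\end{equation}
This function is non-negative and non-decreasing. For $a\neq0$ it satisfies
\begin{equation}
\label{eq:scale}
F_{aV}(s)=F_V\big(s+\log|a|/\log P\big).
\end{equation}
For $s<s'$, write $P^{-s}Z=N+N'$, where $N$ and $N'$ are independent Gaussian vectors and $N'$ has the law of $P^{-s'}Z$. Expanding in differential entropies gives
\begin{equation}
\label{eq:incr}
F_V(s')-F_V(s)=(s'-s)-\frac{I(N;V+N+N')}{n\log P}.
\end{equation}
In particular, $F_V$ is $1$-Lipschitz. Now let $W$ be independent of $V$. By data processing, adding $W$ can only decrease the mutual information in \eqref{eq:incr}. Hence
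\begin{equation}
\label{eq:sub}
F_{V+W}(s')-F_{V+W}(s)\geq F_V(s')-F_V(s).
\end{equation}
The chain rule and data processing also give
\begin{equation}
\label{eq:add}
F_{V+W}(s)\leq F_V(s)+F_W(s).
\end{equation}

Take a sequence of powers and achievable rates whose normalized limit is $d$. For each power, choose a code whose block length $n$ is so large that Fano's inequality yields $R_j\leq\frac1nI(X_j;Y_j)+1$ for all $j$. Here $X_j$ and $Y_j$ denote the whole blocks. Put
\begin{equation*}
S_j=h_{jj}X_j,\qquad V_j=\sum_{i\neq j}P^{-\sigma_{ij}}h_{ij}X_i .
\end{equation*}
Then $P^{-\alpha_{jj}}Y_j=S_j+V_j+P^{-\alpha_{jj}}Z_j$, and therefore
\begin{equation}
\label{eq:fano}
\frac{R_j}{\log P}\leq F_{S_j+V_j}(\alpha_{jj})-F_{V_j}(\alpha_{jj})+o(1).
\end{equation}
The power constraint implies that $F_{X_j}(0)$ and $F_{S_j}(0)$ are $o(1)$, and that $F_{V_j}(0)$ is $O(1)$. Applying \eqref{eq:add} and \eqref{eq:scale} to \eqref{eq:fano}, we get
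\begin{equation}
\label{eq:pre1}
\frac{R_j}{\log P}\leq F_{X_j}(\alpha_{jj})+o(1).
\end{equation}
The Lipschitz property and \eqref{eq:add} also give
\begin{equation*}
F_{S_j+V_j}(\alpha_{jj})\leq\alpha_{jj}+F_{S_j+V_j}(0)\leq\alpha_{jj}+F_{V_j}(0)+o(1),
\end{equation*}
so that
\begin{equation}
\label{eq:pre2}
\frac{R_j}{\log P}\leq\alpha_{jj}-\big(F_{V_j}(\alpha_{jj})-F_{V_j}(0)\big)+o(1).
\end{equation}

By the Arzel\`a--Ascoli theorem, there is a subsequence along which $F_{X_j}\to f_j$ and $F_{V_j}\to g_j$ locally uniformly, for all $j$. The limits are non-decreasing and $1$-Lipschitz, and $f_j$ vanishes on $(-\infty,0]$. Let $t_j=f_j'$, which exists almost everywhere. By \eqref{eq:sub} and \eqref{eq:scale}, for $i\neq j$ and $s<s'$,
\begin{equation*}
g_j(s')-g_j(s)\geq f_i(s'-\sigma_{ij})-f_i(s-\sigma_{ij}).
\end{equation*}
Thus $g_j'(s)\geq\max_{i\neq j}t_i(s-\sigma_{ij})$ for almost all $s$. Passing to the limit in \eqref{eq:pre1} and \eqref{eq:pre2} now gives \eqref{eq:own} and \eqref{eq:int}.

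\section{Proof of Lemma~\ref{lem:inner}}
\label{app:inner}

The hypotheses remain true when $\theta$ is divided by a positive integer, so we may assume $\theta<\epsilon/2$. Let $\mathcal{K}_i$ be the set of integers $k$ whose cell is contained in $A_i$, and let $m_i$ be its cardinality. At most one cell is partly contained in $A_i$, so
\begin{equation}
\label{eq:cells}
|A_i|-\theta\leq m_i\theta\leq|A_i| .
\end{equation}

{\it Encoding:} Fix $\eta\in(0,1)$, and put $B=P^\theta$. Let $\mathcal{M}_N$ be the set of monomials in the $K(K-1)$ cross gains in which every variable has degree less than $N$. Let $r$ and $r'$ be the cardinalities of $\mathcal{M}_N$ and $\mathcal{M}_{N+1}$, and choose $N$ so large that $r/r'\geq1-\eta$. With $Q=\lfloor B^{(1-\eta)/r'}\rfloor$, define
\begin{align*}
\mathcal{A}&=\Big\{\frac cQ\sum_{f\in\mathcal{M}_N}a_ff:\ a_f\in\{0,\dots,Q-1\}\Big\},\\
\mathcal{A}'&=\Big\{\frac cQ\sum_{f\in\mathcal{M}_{N+1}}a_ff:\ a_f\in\{0,\dots,KQ-1\}\Big\}.
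\end{align*}
The constant $c>0$ is chosen, independently of $P$, so that $\mathcal{A}\subset[-\frac12,\frac12]$. By \eqref{eq:KM}, $\mathcal{A}$ has exactly $Q^r$ elements. Taking $\gamma=\eta r'/2$ in \eqref{eq:KM} shows that distinct points of $\mathcal{A}'$ are at distance at least
\begin{equation}
\label{eq:sep}
\kappa_1Q^{-r'-\gamma}\geq\kappa_1B^{-1+\eta/2},
\end{equation}
where $\kappa_1>0$ does not depend on $P$. The same then holds for $\mathcal{A}\subset\mathcal{A}'$.

User $i\in\mathcal{U}$ sends
\begin{equation*}
X_i=\sum_{k\in\mathcal{K}_i}B^{-k}\xi_{i,k},
\end{equation*}
where the digits $\xi_{i,k}$ are independent and uniform on $\mathcal{A}$. For $B\geq2$ we have $|X_i|\leq1$. Moreover, $\mathsf{H}(X_i)\leq m_ir\log Q\leq|A_i|\log P$.

{\it Decoding:} Fix $j\in\mathcal{U}$ with $m_j>0$. Since $\sigma_{ij}\in\theta\mathbb{Z}$ for every user that receiver $j$ hears,
\begin{equation*}
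P^{-\alpha_{jj}}Y_j=\sum_kB^{-k}w_k+P^{-\alpha_{jj}}\tilde Z .
\end{equation*}
Here $k$ runs over a fixed finite set of integers. The term $\tilde Z$ collects the noise and the users that are not heard, so its second moment is $O(1)$.

If $k\in\mathcal{K}_j$, then no interfering digit has index $k$, by \eqref{eq:disjoint}. Hence $w_k=h_{jj}\xi_{j,k}\in h_{jj}\mathcal{A}$. If $k\notin\mathcal{K}_j$, then $w_k$ is a sum of at most $K-1$ digits, each multiplied by a cross gain. Hence $w_k\in\mathcal{A}'$. In both cases $|w_k|\leq C$ for a constant $C$.

The receiver determines the $w_k$ in increasing order of $k$, up to $k=\max\mathcal{K}_j$. For these indices $(k+1)\theta\leq\alpha_{jj}$. After subtracting the terms already found and multiplying by $B^k$, the receiver sees $w_k$ plus a disturbance of magnitude at most $(2C+|\tilde Z|)/B$. By \eqref{eq:sep}, all the nearest-point decisions are correct if
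\begin{equation*}
2C+|\tilde Z|<\tfrac12\kappa_1\min\{1,|h_{jj}|\}\,B^{\eta/2}.
\end{equation*}
By Chebyshev's inequality, the probability of this event tends to $1$. Fano's inequality then gives
\begin{equation*}
I(X_j;Y_j)\geq(1-o(1))\,m_jr\log Q-1\geq\big((1-\eta)^2m_j\theta-o(1)\big)\log P .
\end{equation*}
In view of \eqref{eq:cells}, the lemma follows by taking $\eta$ small.

\section{Proof of Lemma~\ref{lem:system}}
\label{app:system}

{\it Part (a):} Take the functions of Lemma~\ref{lem:outer}. If $q$ has a carrier, let $x_q$ be the function of that carrier on $[0,L_q]$. If $q$ is a sink, let $x_q=0$. Extend every $x_q$ by zero to the real line. If $r$ is a source, put $w_r=1$. Otherwise put
\begin{equation*}
w_r(s)=\max_{\text{arcs }(q,r)}x_q(s-c_{qr}),
\end{equation*}
where an empty maximum is zero. We claim that every node satisfies
\begin{equation}
\label{eq:node}
e_r\geq\int_0^{L_r}(w_r-x_r)^+ .
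\end{equation}
By \eqref{eq:own}, the carrier of $r$ has GDoF at most $\int x_r$. At the monitor of $r$, the link of an arc $(q,r)$ has offset $\sigma=c_{qr}$, and the link from the carrier of $r$ has offset $0$. By \eqref{eq:int}, the monitor therefore has GDoF at most $L_r-\int_0^{L_r}\max\{w_r,x_r\}$. The first of these bounds proves \eqref{eq:node} for a source, the second proves it for a sink, and their sum proves it for an inner node.

Along a track we have $\int_{T_0}w_{q_0}=|T_0|$ and $\int_{T_k}w_{q_k}\geq\int_{T_{k-1}}x_{q_{k-1}}$ for $k\geq1$. By induction,
\begin{equation*}
\int_{T_m}x_{q_m}\geq|T_0|-\sum_{k=0}^m\int_{T_k}(w_{q_k}-x_{q_k})^+ .
\end{equation*}
The sets that belong to any one node are disjoint, so \eqref{eq:node} gives \eqref{eq:track}.

Finally, consider a node $q$ with a budget, and write $L=L_q$ and $y=y_q$. Let $t$ be the function of its meter, and let $d_{\rm m}$ and $d_{\rm l}$ be the GDoF of the meter and the limiter. Lemma~\ref{lem:outer} gives
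\begin{equation*}
d_{\rm m}\leq\int_0^Lt,\qquad d_{\rm m}\leq L-\int_0^Lx_q,\qquad d_{\rm l}\leq y-\int_{L-y}^Lt .
\end{equation*}
The first and third bounds yield $d_{\rm m}+d_{\rm l}\leq L$, that is, $e_q'\geq0$. The second and third yield \eqref{eq:budget}.

{\it Part (b):} Part (a) shows that $d^+\leq\ell$. For achievability, let $\mathcal{U}$ consist of all the carriers and monitors. Assign the set $A_q$ to the carrier of $q$, and the set $[0,L_q]\setminus A_q$ to its monitor. Since all the data are rational, there is a $\theta$ that divides every length, shift and endpoint. Changing the sets by finitely many points, we may assume that they have the form required in Lemma~\ref{lem:inner}.

Carriers hear no one, and monitors hear only carriers. The hypothesis on the arcs is exactly the disjointness required in \eqref{eq:disjoint}. By Lemma~\ref{lem:inner}, the carrier and the monitor of each node $q$ together achieve at least $(L_q-2\epsilon)\log P$.

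Let the meters and limiters use standard Gaussian inputs. No receiver in $\mathcal{U}$ hears them. Fix a node with a budget, and denote the inputs of its carrier, meter and limiter by $X_{\rm c}$, $X_{\rm m}$ and $X_{\rm l}$. The meter hears only the carrier, and $\mathsf{H}(X_{\rm c})\leq y\log P$. Hence
\begin{equation*}
\mathsf{h}(Y_{\rm m})\geq L\log P-O(1),\qquad \mathsf{h}(Y_{\rm m}|X_{\rm m})\leq y\log P+O(1),
\end{equation*}
and so $I(X_{\rm m};Y_{\rm m})\geq(L-y)\log P-O(1)$. The limiter hears only the meter. Gaussian noise is the worst additive noise of a given variance for a Gaussian input, so
\begin{equation*}
I(X_{\rm m};Y_{\rm l})\geq(L-y)\log P-O(1),\qquad I(X_{\rm l};Y_{\rm l}|X_{\rm m})\geq y\log P-O(1).
\end{equation*}
Use i.i.d. random codebooks for all the users. Let each limiter first decode and subtract the codeword of its meter, and let every other receiver treat interference as noise. The meter and the limiter then achieve $L-y$ and $y$ GDoF, respectively. Summing over the nodes and letting $\epsilon\to0$ gives $d^-\geq\ell$.

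\section{Proof of Theorem~\ref{thm:undec}}
\label{app:undec}

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, every recursively enumerable set is Diophantine. Move the terms with negative coefficients to the other side of the defining equation, and introduce an unknown for each intermediate result. This gives a fixed finite system of equations in positive integer unknowns $k_1,\dots,k_m$, each of one of the forms
\begin{equation}
\label{eq:dioph}
k_i=1,\qquad k_i+k_j=k_l,\qquad k_ik_j=k_l ,
\end{equation}
such that $n\in\mathcal{W}$ if and only if the system has a solution with $k_1=n$.

{\it The channel:} We use real parameters $\delta,\eta_0,\eta_1,\eta_2$ and $p_i,y_i$ for $1\leq i\leq m$. They are subject to
\begin{equation}
\label{eq:poly}
0\leq\eta_0\leq\eta_1\leq\eta_2\leq\frac{\delta}{100},\qquad
2\delta\leq p_i\leq1,\qquad 0\leq y_i\leq1,\qquad p_1=\frac1n ,
\end{equation}
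and to one further constraint for each equation in \eqref{eq:dioph}. According to the form of the equation, this constraint is
\begin{equation}
\label{eq:poly2}
p_i=1,\qquad y_i+y_j=y_l,\qquad\text{or}\qquad p_l\leq p_i .
\end{equation}
Consider the level system that is the disjoint union of
\begin{itemize}
\item $\Gamma(\delta,\eta_0,\eta_1)$ and $\Gamma(\delta,\eta_1,\eta_2)$;
\item $\Gamma^\pm(p_i,\delta,y_i)$ for each $i$;
\item $\Gamma^\pm(p_i,p_l,p_j)$ for each equation $k_ik_j=k_l$.
\end{itemize}
The constraints ensure that all these systems are defined. The number of users $K$ does not depend on $n$. By \eqref{eq:seven}, the exponents lie in $[0,1]$ and are affine functions of the parameters, and each parameter can be read off from them. Let $\Pi_n$ be the set of exponents that arise from \eqref{eq:poly} and \eqref{eq:poly2}. It is a rational polytope that is computable from $n$. Put
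\begin{equation}
\Lambda(\alpha)=\ell-\frac{\eta_0}{4}.
\end{equation}
This is a fixed linear form, because $\ell$ is the sum of the direct exponents of the carriers and meters, and $\eta_0$ is one of these exponents.

{\it A solution violates the bound:} Let $(k_i)$ solve \eqref{eq:dioph} with $k_1=n$. Take
\begin{equation*}
p_i=\frac1{k_i},\quad \delta=\frac1{2\max_ik_i},\quad y_i=k_i\delta,\quad
\eta_2=\frac\delta{100},\quad \eta_1=\delta\eta_2,\quad \eta_0=\delta\eta_1 .
\end{equation*}
These values are rational and satisfy \eqref{eq:poly} and \eqref{eq:poly2}. Every component meets the hypothesis of Lemma~\ref{lem:comb}(a); for a product, note that $p_l/p_i=k_i/k_l=p_j$. By Lemma~\ref{lem:system}(b), $d^-(\alpha,H)=\ell>\Lambda(\alpha)$ for every $H\in\mathcal{G}$. This proves the second assertion.

{\it A violation yields a solution:} Suppose that $d^+(\alpha,H)>\Lambda(\alpha)$ for some $\alpha\in\Pi_n$ and some $H$. Then some GDoF tuple has deficiency $e<\eta_0/4$. By Lemma~\ref{lem:system}(a) we have $e\geq0$. Hence $\eta_0>0$, and so $0<\delta\leq\frac12$.

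Since $\eta_1\geq\eta_0>4e$, applying \eqref{eq:one} to the first two components gives $\eta_1\geq\eta_0/(2\delta)$ and $\eta_2\geq\eta_1/(2\delta)$. Therefore
\begin{equation}
\label{eq:small}
e<\frac{\eta_0}{4}\leq\delta^2\eta_2\leq\frac{\delta^3}{100}.
\end{equation}

Put $\nu_i=1/p_i$, so that $1\leq\nu_i\leq1/(2\delta)$. Apply \eqref{eq:two} to $\Gamma^\pm(p_i,\delta,y_i)$. We have $4e/p_i\leq2e/\delta<\delta\leq p_i-\delta$, so the minimum in \eqref{eq:two} must be $\dist(1,p_i\mathbb{Z})$. Hence there is an integer $k_i$ with
\begin{equation}
\label{eq:round}
|\nu_i-k_i|\leq4e\nu_i^2\leq\frac e{\delta^2}<\frac\delta{100}.
\end{equation}
In particular $k_i\geq1$ and $k_1=n$, and all the equations of the form $k_i=1$ hold. The first part of \eqref{eq:two} gives
\begin{equation}
\label{eq:yround}
\Big|\frac{y_i}{\delta}-\nu_i\Big|\leq\frac{2e\nu_i}{\delta}\leq\frac e{\delta^2}<\frac\delta{100}.
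\end{equation}

For an equation $k_i+k_j=k_l$ of the system, the constraint $y_i+y_j=y_l$, together with \eqref{eq:round} and \eqref{eq:yround}, gives $|k_i+k_j-k_l|<6\delta/100<1$. So the equation holds.

For an equation $k_ik_j=k_l$, inequality \eqref{eq:two} for $\Gamma^\pm(p_i,p_l,p_j)$ reads $|p_j-p_l\nu_i|\leq2e\nu_i$. Multiplying by $\nu_j\nu_l$ and using \eqref{eq:small}, we get
\begin{equation*}
|\nu_l-\nu_i\nu_j|\leq2e\,\nu_i\nu_j\nu_l\leq\frac{e}{4\delta^3}<\frac1{400}.
\end{equation*}
By \eqref{eq:round},
\begin{equation*}
|k_ik_j-\nu_i\nu_j|\leq\frac\delta{100}(\nu_i+\nu_j)+\Big(\frac\delta{100}\Big)^2<\frac1{50},
\qquad |k_l-\nu_l|<\frac1{200}.
\end{equation*}
Thus $|k_l-k_ik_j|<1$, and this equation holds as well.

The integers $k_i$ therefore solve \eqref{eq:dioph} with $k_1=n$, and so $n\in\mathcal{W}$. This proves the first assertion.

\end{document}
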